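# Inverse Scattering for Reflection Gratings from One Diffracted Mode

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study periodic gratings made of perfect conductors and a variable dielectric, and closed below by a conductor. Eskin, Ralston and Yamamoto showed that such a grating is determined by the amplitudes of all propagating modes at all frequencies. We prove that a single non-specular amplitude, on an arbitrarily short interval of frequencies, is enough, provided that the conductor is not a flat plate and the thresholds are simple. This identifies exactly which frequency bands determine such a grating.

## §0. Introduction

For an electric field $e^{-i\omega t}(0,0,u(x_1,x_2))$ in a structure independent of $x_3$, Maxwell's equations become
$$\Delta u+k^2\epsilon(x)u=0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D.\tag{1}$$
Here $k$ is the wave number, $\epsilon$ is the relative permittivity, and $D$ is the region outside the perfect conductors. In a reflection grating $D$ and $\epsilon$ are $2\pi$-periodic in $x_1$, with vacuum above some height and solid conductor below another.

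A plane wave arriving from above is scattered into finitely many propagating modes and infinitely many evanescent ones. Only the former can be observed at a distance. At a fixed quasi-momentum and on a bounded band of frequencies, their amplitudes are finitely many functions of one variable. We will show that one of these functions already determines both $D$ and $\epsilon(x_1,x_2)$.

Most uniqueness theorems for gratings use the near field, and hence the evanescent modes. This is so for the results on conducting profiles in [K], [HK] and [XHZZ], and for the recent result [CH] on dielectric layers. The closest earlier work is that of Eskin, Ralston and Yamamoto [ERY], who use propagating modes only. Isozaki, Kurylev and Lassas [IKL] proved a corresponding theorem for manifolds with cylindrical ends. Both papers need every entry of the infinite reflection matrix. They therefore need arbitrarily high frequencies, since an entry is observable only when its two modes propagate.

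Several of our tools come from elsewhere. The formulas for a scattering matrix on unphysical sheets are classical in multichannel scattering (see [M]). Rank conditions like those in §4 occur in Loewy's work [Lo] on recovering a matrix from its principal minors. The description of coefficient multipliers by analytic functionals and dilation sets is found in [DL] and [T]. The determinant argument in Lemma 5 is Luecking's [Lu], and the auxiliary functions in that lemma are in the spirit of Widom [W].

## §1. Statement of results

A *reflection grating* is a pair $\mathcal G=(D,\epsilon)$ with the following properties.

- $D\subset\mathbb R^2$ is a connected open set with Lipschitz boundary, $2\pi$-periodic in $x_1$, and $\{x_2\ge T\}\subset D\subset\{x_2>-T\}$ for some $T$.
- $\epsilon$ is measurable on $D$, $2\pi$-periodic in $x_1$, bounded between positive constants, and equal to $1$ for $x_2>T$.

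This is Case 2 of [ERY], with less smoothness. The boundary need not be a graph, and there may be separate conductors embedded in the dielectric. We call $\mathcal G$ *flat* if $D$ is a half-plane. Otherwise $D$ has a least period $2\pi/q$ and $\mathcal G$ has a least period $2\pi/p$, where $p$ divides $q$.

Fix a quasi-momentum $\alpha$ with $0<\alpha<1$ and $\alpha\ne\frac12$, so that the thresholds $|m+\alpha|$, $m\in\mathbb Z$, are distinct. Solutions are required to satisfy $u(x_1+2\pi,x_2)=e^{2\pi i\alpha}u(x)$. Put $\lambda_m=\sqrt{k^2-(m+\alpha)^2}$, taken positive or positive imaginary. For $x_2>T$ the outgoing distorted plane waves have the form
$$u=e^{i(n+\alpha)x_1-i\lambda_nx_2}+\sum_{m\in\mathbb Z}a_m(n,k)\,e^{i(m+\alpha)x_1+i\lambda_mx_2}.\tag{2}$$
The mode $m$ propagates when $k>|m+\alpha|$. The data of [ERY] are the $a_m(n,k)$ for all $k$ and all propagating $m$ and $n$.

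**Theorem 1:** *Let $\mathcal G_1$ be a non-flat reflection grating with least period $2\pi/p$. Let $m-n$ be a nonzero multiple of $p$, and let $I$ be any open interval on which the modes $m$ and $n$ propagate. If a reflection grating $\mathcal G_2$ has the same amplitude $a_m(n,k)$ for almost all $k\in I$, then $\mathcal G_2$ is the translate of $\mathcal G_1$ in $x_1$ by a multiple of $2\pi/(m-n)$. In particular, $\mathcal G_2=\mathcal G_1$ if $|m-n|=p$.*

Those translations do not change $a_m(n,k)$, and $a_m(n,k)\equiv0$ when $p$ does not divide $m-n$ (see (4) below). So the theorem says exactly what each non-specular amplitude determines.

**Corollary 1.** *A non-flat reflection grating with least period $2\pi/p$ is determined, among all reflection gratings, by its propagating modes on an open interval $I$ if and only if more than $p$ modes propagate at some $k\in I$. For $p=1$ this means that $I$ contains a point $k>\max(\alpha,1-\alpha)$.*

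Proof: If $p+1$ modes propagate, apply Theorem 1 with $m=n+p$ on a subinterval. Otherwise only the amplitudes $a_n(n,k)$ can be nonzero, and these are the same for all horizontal translates. ∎

One would also like to know that a specular amplitude $a_n(n,k)$ determines the grating up to horizontal translation and mirror image. We do not prove this. Nor do we treat flat conductors, $2\alpha\in\mathbb Z$, or the TM polarization, transmission gratings and wave guides of [ERY].

The proof has three parts. In §2 we continue the scattering matrix $S$ around the thresholds and back to $k=0$. In §3 and §4 we show that certain minors of $S$ do not vanish, and deduce that one entry determines $S$ up to an unknown frequency-dependent factor in each mode. In §5 we show, by potential theory at $k=0$, that two gratings whose scattering matrices differ by such factors are translates of each other.

## §2. Continuation around the thresholds

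We index the modes by $s\in\Sigma=\alpha+\mathbb Z$, and put $z=k^2$ and $\kappa_s=\sqrt{s^2-z}$, with $\operatorname{Re}\kappa_s>0$ for $z\notin[s^2,\infty)$. Let $u_t$ be the solution of (1) with
$$u_t=e^{itx_1+\kappa_tx_2}-\sum_{s\in\Sigma}\kappa_s^{-1}S_{st}(z)\,e^{isx_1-\kappa_sx_2},\qquad x_2>T.\tag{3}$$
Thus $a_m(n,k)$ is the value of $-\kappa_s^{-1}S_{st}$ at $k^2+i0$, where $s=m+\alpha$ and $t=n+\alpha$. All integrals in $x$ are taken over one period.

Let $\hat u_s$ denote the Fourier coefficients of $u(\cdot,T)$. Among the $H^1$ functions on $D\cap\{x_2<T\}$ vanishing on $\partial D$, the solution $u_t$ is characterized by
$$\int(\nabla u\cdot\nabla\bar v-z\epsilon u\bar v)\,dx+2\pi\sum_s\kappa_s\hat u_s\overline{\hat v_s}=4\pi\kappa_te^{\kappa_tT}\,\overline{\hat v_t}\quad\text{for all }v.$$
The form on the left is coercive at $z=0$. Along any path avoiding the points $s^2$ it changes by a compact holomorphic perturbation, because $\kappa_s-|s|\to0$ as $|s|\to\infty$. By the analytic Fredholm theorem, $S_{st}$ is holomorphic near $0$ and continues meromorphically along every such path. In particular, $a_m(n,k)$ on $I$ determines the germ of $S_{st}$ at $z=0$.

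From now on we work in the field of meromorphic germs at $0$, and write $f^*(z)=\overline{f(\bar z)}$. Green's formula for small real $z$ gives $S_{ts}=S_{st}^*$. By (3), translating the grating by $(b_1,b_2)$ replaces
$$S_{st}\quad\text{by}\quad d_sS_{st}d_t^*,\qquad d_s=e^{-isb_1+\kappa_sb_2}.\tag{4}$$
Hence $S_{st}=0$ unless $s\equiv t \pmod p$. Since $S(0)$ depends only on $D$, we also have $S_{st}(0)=0$ unless $s\equiv t\pmod q$.

Let $S^0$ be the scattering matrix of $(D,1)$ and put $\rho=\epsilon-1$. Green's formula, applied to one solution for each of the two permittivities, gives
$$\frac{dS_{st}}{dz}(0)=\frac{dS^0_{st}}{dz}(0)-\frac1{4\pi}\int_D\rho\,u_t\bar u_s\,dx\Big|_{z=0}.\tag{5}$$

The matrix $S(0)$ is positive definite. To see this, take a finite sum $f=\sum c_te^{itx_1+|t|x_2}$, and let $U=f-\sum c_tu_t|_{z=0}$ in $D$ and $U=f$ outside $D$. Integration by parts gives
$$4\pi\sum_{s,t}S_{st}(0)c_t\bar c_s=\int|\nabla U|^2dx.\tag{6}$$

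For $r\in\Sigma$, let $f^{[r]}$ be the continuation of a germ $f$ along the loop which runs from $0$ through the upper half-plane, circles $r^2$ once, and returns the same way.

**Lemma 1.** *For $s,t\ne r$,*
$$S_{st}^{[r]}=S_{st}-\frac{S_{sr}S_{rt}}{S_{rr}},\qquad S^{[r]}_{sr}=-\kappa_r\frac{S_{sr}}{S_{rr}},\qquad S^{[r]}_{rt}=-\kappa_r\frac{S_{rt}}{S_{rr}}.\tag{7}$$

Proof: The thresholds are distinct, so the loop changes the sign of $\kappa_r$ and of no other $\kappa_s$. For small $z\neq0$, the continuation of $u_t$ is the unique solution of the form (3) with $-\kappa_r$ in place of $\kappa_r$. For $t\ne r$ the function $u_t-(S_{rt}/S_{rr})u_r$ has that form, and for $t=r$ the function $-(\kappa_r/S_{rr})u_r$ does. Reading off their coefficients gives (7). ∎

Continuation respects sums, products and quotients. So any rational identity among the entries of one or two scattering matrices remains true when $S$ is replaced by $S^{[r]}$.

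## §3. The problem at zero frequency

In this section $z=0$ and $D$ is not a half-plane. We use the variable $w=e^{x_2+ix_1}$, with $w^s=e^{s(x_2+ix_1)}$. The image of $D$ is a connected set $\mathbb C\setminus K$. Here $K$ is a finite disjoint union of closed Jordan domains, $0\in\operatorname{int}K$, and $K$ is not a disc centered at $0$. Let $g$ be the Green function of $\mathbb C\setminus K$ with pole at $\infty$, extended by zero to $K$.

For a polynomial $P=\sum_{j\ge0}c_{\alpha+j}w^j$ put $\|P\|^2=\sum S_{st}(0)c_t\bar c_s$. For every compact $E\subset\operatorname{int}K$ and every neighborhood $O$ of $K$,
$$c_E\max_E|P|\le\|P\|\le C_O\sup_O|P|.\tag{8}$$
Indeed, $\int|\partial_{x_1}U|^2\ge c\int|U|^2$ in (6), because $\alpha\notin\mathbb Z$. So $\|P\|$ dominates the norm of $P$ in $L^2(K)$, which gives the first inequality. Also, $U$ has the least energy among quasi-periodic functions equal to $w^\alpha P$ on $K$. Comparison with a cutoff of $w^\alpha P$ gives the second inequality. The same statements hold for the negative modes, with $\bar w$ in place of $w$.

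**Lemma 2.** *If a linear functional $\ell$ on the polynomials is bounded for $\|\cdot\|$, then $\sum_j\ell(w^j)\zeta^{-j-1}$ extends holomorphically from a neighborhood of $\infty$ to $\mathbb C\setminus K$.*

Proof: By (8) and the Hahn–Banach theorem, $\ell$ is represented by a measure on $\overline O$, and the series is the Cauchy transform of that measure. Now shrink $O$ to $K$, keeping $\mathbb C\setminus\overline O$ connected. ∎

A *static solution* is a finite combination of the $u_t$. By the maximum principle, these are exactly the quasi-periodic harmonic functions in $D$ which vanish continuously on $\partial D$ and grow at most like a power of $|w|$. For large $|w|$,
$$u=\sum_sa_sw^s-\sum_sb_s\bar w^{-s}.\tag{9}$$
We say that $u$ *contains the mode $s$* if $a_s$ or $b_s$ is nonzero.

Let $\widehat D$ be the Schottky double of $(\mathbb C\cup\infty)\setminus K$. It is a compact Riemann surface with an antiholomorphic involution $\iota$. Its genus $\nu$ is the number of components of $K$ minus one.

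We call a static solution *split* if $u=F-\bar G$, where $w^{-\alpha}F$ and $w^\alpha G$ are holomorphic and single-valued on $\mathbb C\setminus K$. Odd reflection of $u$ shows that $F$ then continues across $\partial K$ as $\overline{G\circ\iota}$. The continued $F$ is holomorphic on $\widehat D\setminus\{\infty,\iota\infty\}$, and its branches differ by constant factors. In particular, $dF/F$ and the quotient of two such functions are meromorphic on $\widehat D$.

Nonzero split solutions exist. Take a nontrivial combination $u$ of $\nu+1$ of the $u_t$ having zero flux around each of the $\nu$ embedded conductors. Then $\partial_wu\,dw$ has a primitive $F$ in $D$, and since $\alpha\notin\mathbb Z$, adding a constant makes $F$ quasi-periodic.

**Lemma 3.** (i) *Every nonzero static solution contains infinitely many modes.*

(ii) *Let $t_0\in\Sigma$ be positive and let $Z=\{t_0,t_0+q,t_0+2q,\dots\}$. The static solutions containing only modes in $Z$ have infinite codimension in the span of $\{u_t:t\in Z\}$.*

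Proof: (i) Otherwise $u=F-\bar G$ in $D$, where $w^{-\alpha}F$ and $w^\alpha G$ are Laurent polynomials. Both are nonzero, since $F=\bar G$ on $\partial K$. The Laurent polynomial $H=FG$ is real on $\partial K$.

If $H$ were bounded near $0$ or near $\infty$, the maximum principle for $\operatorname{Im}H$ would make it constant. Then $F$ would be a multiple of some $w^s$ with $|F|$ constant on $\partial K$, and $D$ would be a half-plane. So $H$ has poles at $0$ and $\infty$, of orders $N_0,N_\infty>0$.

The points $(w,v)=(w,\bar w)$, $w\in\partial K$, lie on the algebraic curve $H(w)=H^*(v)$. Choose a short arc of $\partial K$ on which $|w|$ is not constant, and an irreducible component of the curve containing infinitely many points of this arc with distinct moduli. On the compact Riemann surface of this component, $w$, $v$ and $wv$ are nonconstant meromorphic functions. The identities $F(w)=G^*(v)$ and $G(w)=F^*(v)$ hold near an accumulation point of the chosen points. Hence the corresponding identities between logarithmic differentials hold everywhere.

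Let $a\in\alpha+\mathbb Z$ and $b\in-\alpha+\mathbb Z$ be the highest exponents in $F$ and $G$. At a common pole of $w$ and $v$, of orders $\mu$ and $\mu'$, comparison of residues gives $\mu a=\mu'b$ and $\mu b=\mu'a$. Then $a=b$, contrary to $2\alpha\notin\mathbb Z$. In the same way, $w$ and $v$ have no common zero.

Since $H(w)=H^*(v)$, the poles of each of $w,v$ are therefore exactly the zeros of the other. At each such point, $N_\infty$ times the order of the pole equals $N_0$ times the order of the zero. Summing gives $N_\infty\deg w=N_0\deg v$ and $N_\infty\deg v=N_0\deg w$, so $N_0=N_\infty$. Then $wv$ has no poles and is constant, a contradiction.

(ii) Such a solution is split, with $F=F_P=w^{t_0}P(w^q)$ for a polynomial $P$. Near $\infty$, $G$ is $w^{-t_0}$ times a power series in $w^{-q}$.

Suppose the polynomials $P$ which occur form a subspace of finite codimension. This subspace contains $P_0(v)$ and $vP_0(v)$ for some $P_0\ne0$. Taking the quotient, we see that $w^q$ extends to a meromorphic function $W$ on $\widehat D$, whose order at $\iota\infty$ is a multiple of $q$. The functions $F_P=F_{P_0}P(W)/P_0(W)$ are locally bounded away from $\infty$, and $\deg P$ can be arbitrarily large. So the only pole of $W$ is at $\infty$. Moreover,
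$$\frac{dF_{P_0}}{F_{P_0}}-\frac{d\,P_0(W)}{P_0(W)}=\frac{t_0}{q}\,\frac{dW}{W}.$$
The residue of the left side at $\iota\infty$ lies in $\alpha+\mathbb Z$, so it is not zero. Hence $W$ vanishes at $\iota\infty$, to order at least $q$. Thus $W\cdot\overline{W\circ\iota}$ has no poles and is constant. It equals $|w|^{2q}$ on $\partial K$, so $D$ is a half-plane, a contradiction. ∎

For $X,Y\subset\Sigma$ we write $S_{XY}=(S_{st})_{s\in X,\,t\in Y}$.

**Lemma 4.** *If a class of $\Sigma$ modulo $q$ is the disjoint union of $X$ and $Y$, then $S_{XY}(0)$ has rank $\min(|X|,|Y|)$.*

Proof: If $X$ is finite and the rank is less than $|X|$, a nontrivial combination of the $u_t$, $t\in X$, contains only modes in $X$. This contradicts Lemma 3(i). The case of finite $Y$ is the same. So suppose that both sets are infinite and the rank is finite.

Let $\delta_j=1$ if $\alpha+j\in X$ and $\delta_j=0$ otherwise, and let $\delta$ be the map $w^j\mapsto\delta_jw^j$. In the completion $\mathcal H$ of the polynomials for $\|\cdot\|$, let $\mathcal H_1$ and $\mathcal H_0$ be the closures of the range and the kernel of $\delta$. The product of the orthogonal projections on these spaces has finite rank. So $\mathcal N=\mathcal H_0\cap\mathcal H_1$ has finite dimension, and $\mathcal H_0\ominus\mathcal N$ and $\mathcal H_1\ominus\mathcal N$ make a positive angle. Hence $\delta$ is bounded from $\mathcal H$ to $\mathcal H/\mathcal N$.

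By (8), elements of $\mathcal H$ define holomorphic functions on $\operatorname{int}K$. Given $w_0\in\operatorname{int}K\setminus\{0\}$, the identity theorem therefore provides finitely many $w_i\in\operatorname{int}K$ with $|w_i|<|w_0|$, and constants $c_i$, such that $h(w_0)=\sum c_ih(w_i)$ for all $h\in\mathcal N$. By Lemma 2,
$$\sum_j\delta_j\Big(w_0^j-\sum_ic_iw_i^j\Big)\zeta^{-j-1}\tag{10}$$
extends holomorphically to $\mathbb C\setminus K$.

First choose $|w_0|$ so close to $\max_K|w|$ that $\mathbb C\setminus K$ contains points of smaller modulus. Following a path in $\mathbb C\setminus K$ from $\infty$ to such a point, we find that $\sum\delta_j\xi^j$ continues across an arc of the unit circle. Szegő's theorem [Re, Ch. 11] states that a power series with this property, whose coefficients take finitely many values, has eventually periodic coefficients. So for large $j$ we have $\delta_j=\sum e_\lambda\lambda^j$, a finite sum over roots of unity with $e_\lambda\ne0$.

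Now for every $w_0$ the function (10) is rational, with a pole at each $\lambda w_0$. Hence $\lambda K\subset K$, so $\lambda K=K$ and $\lambda^q=1$. Thus all large positive elements of the class lie in the same one of $X,Y$. The same argument applies to the negative elements.

Since both sets are infinite, we may assume that $X$ is bounded below and contains a set $Z$ as in Lemma 3(ii). Then $S_{\Sigma\setminus Z,\,Z}(0)$ has finite rank, contradicting that lemma. ∎

The last lemma of this section will be applied to the integral in (5).

**Lemma 5.** *Let $\Sigma_1,\Sigma_2$ be classes of $\Sigma$ modulo $q$. Let $\rho\in L^\infty(D)$ vanish for $x_2>T$ and satisfy $\rho(x_1+2\pi/q,x_2)=e^{2\pi i(s-t)/q}\rho(x)$ for $s\in\Sigma_1$, $t\in\Sigma_2$. For positive $s\in\Sigma_1$, $t\in\Sigma_2$ put $B_{st}=\int\rho\,u_t\bar u_s\,dx$. Then $\rho=0$ in each of the following cases:*

(i) *$B$ has finite rank;*

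(ii) *$\Sigma_1=\Sigma_2$ and $B_{st}=(\beta_s+\bar\beta_t)S_{st}(0)$ for some numbers $\beta_s$.*

Proof: After dilating $x$ by $q$, we may assume that $q=1$ and $\Sigma_i=\alpha_i+\mathbb Z$, with two possibly different quasi-momenta $\alpha_i\in(0,1)$. Suppose $\rho\ne0$, and let $E$ be its support in the $w$-plane.

We will use the following fact. Let $\mu$ be a complex measure on a compact space and let $h\ge0$ be continuous.

$(*)$ If $\int h^j\chi\,d\mu=O(\theta^j)$ as $j\to\infty$, for each $\chi$ in a set of continuous functions with dense span, then $\mu=0$ on $\{h>\theta\}$.

Indeed, the image of $\chi\mu$ under $h$ has a Cauchy transform holomorphic in $|\zeta|>\theta$, so it vanishes on $(\theta,\infty)$. Thus $\int_{h>\theta}\chi\,d\mu=0$ for all these $\chi$.

*Test solutions.* Let $\mathcal R$ be the ring of meromorphic functions on $\widehat D$ with poles only at $\infty$ and $\iota\infty$, and write $\phi^\sharp=\overline{\phi\circ\iota}$. By the Riemann–Roch theorem, $\mathcal R$ separates the other points of $\widehat D$. For each $N$ it also contains a function $A=A_N\ne0$ with a pole of order at most $N+\nu$ at $\infty$ and a zero of order at least $N$ at $\iota\infty$. Normalize it by $\max_{\partial K}|A|=1$. The maximum principle gives, on $\mathbb C\setminus K$,
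$$|A|\le e^{(N+\nu)g},\qquad|A^\sharp|\le e^{-Ng},\qquad\text{hence}\quad|A|\ge|AA^\sharp|\,e^{Ng}.\tag{11}$$
The functions $AA^\sharp$ have poles of order at most $\nu$, so they lie in a fixed finite-dimensional space. Their maximum on $\partial K$ is $1$. We restrict $N$ to a subsequence along which $AA^\sharp\to H\not\equiv0$.

Fix nonzero split solutions $F_i-\bar G_i$ with quasi-momenta $\alpha_i$. For $\phi,\psi\in\mathcal R$ put
$$U_j^\phi=A^j\phi F_2-\overline{(A^j\phi)^\sharp G_2},\qquad V_j^\psi=A^j\psi F_1-\overline{(A^j\psi)^\sharp G_1}.$$
These are static solutions. For large $j$ their second terms decay at $\infty$, so they are combinations of the $u_t$ with $t>0$. By (11),
$$\int\rho\,U_j^\phi\,\overline{V_j^\psi}\,dx=\int_E|A|^{2j}\phi\bar\psi\,d\mu+O(C_0^j),\qquad d\mu=\rho F_2\bar F_1\,dx,\tag{12}$$
where $C_0=\max_Ee^{\nu g}$ does not depend on $N$.

*Case* (i). Let the rank be less than $L$. By (11) we can fix $N$ so that $M=\max_E|A|^2>C_0$. Take a nonconstant $f\in\mathcal R$. The $L\times L$ matrix of the integrals (12) for the pairs $(\phi f^a,\psi f^b)$, $0\le a,b<L$, is singular. Expanding its determinant and symmetrizing, we get
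$$\int_{E^L}\prod_i|A(w_i)|^{2j}\phi(w_i)\overline{\psi(w_i)}\ \prod_{i<i'}|f(w_i)-f(w_{i'})|^2\,d\mu^{\otimes L}=O\big((M^{L-1}C_0)^j\big).$$
The functions $\prod_i\phi(w_i)\overline{\psi(w_i)}$ include the constants, are closed under products and conjugation, and separate unordered $L$-tuples. By the Stone–Weierstrass theorem, their span is dense in the symmetric continuous functions.

Apply $(*)$ on the symmetric product of $E$. The symmetric measure $\prod|f(w_i)-f(w_{i'})|^2\mu^{\otimes L}$ then vanishes where $\prod|A(w_i)|^2>M^{L-1}C_0$. Since $\mu$ is absolutely continuous, it follows that $\rho=0$ near a point of $E$ where $|A|^2=M$. This is a contradiction.

*Case* (ii). Write $\alpha$ for $\alpha_1=\alpha_2$. A vertical translation multiplies $B_{st}$ and $S_{st}(0)$ by the same factor, so we may assume $\max_K|w|=1$. Since $K$ does not contain the unit circle, the maximum principle gives $g>\log|w|$ for $|w|>1$, and $\operatorname{cap}K<1$.

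Let $\tau=\max(0,\max_E\log|w|)$. For $t>0$ we have $|u_t-w^t|\le1$, and so $|B_{st}|\le Ce^{(s+t)\tau}$. We first show that
$$\beta_s=O\big(e^{(2\tau+\eta)s}\big)\quad\text{for every }\eta>0.\tag{13}$$
As $\operatorname{cap}K<1$, there is a monic polynomial $Q$, of some degree $L$, with $\max_K|Q|<\frac12$. Let $s=\alpha+J$, let $i=\lfloor\theta J\rfloor$ with $\theta>0$ small, and put $P=w^{J-Li}Q^i$. By (8), $\|w^J\|=e^{o(J)}$ and $\|P\|\le2^{-i}e^{o(J)}$. Hence $|\langle P,w^J\rangle|\le\frac12\|w^J\|^2$ for large $J$.

Now $P$ is monic of degree $J$, and the moduli of its coefficients have sum at most $C_Q^{\,i}$. So if $\theta$ is small enough, each large $s$ admits a positive $t<s$ with $|S_{st}(0)|\ge e^{-\eta s}$. For this $t$,
$$|\beta_s|\le|\beta_t|+Ce^{(2\tau+\eta)s}.$$
Induction on $s$ gives (13), since $\eta$ is arbitrary.

Let $a_s,b_s$ and $\tilde a_s,\tilde b_s$ be the coefficients (9) of $U_j^\phi$ and $V_j^\psi$. For $s>0$, (3) gives $sb_s=\sum_{t>0}S_{st}(0)a_t$, and similarly for $\tilde b_s$. The hypothesis therefore yields
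$$\int\rho\,U_j^\phi\,\overline{V_j^\psi}\,dx=\sum_{s>0}s\big(\beta_sb_s\overline{\tilde a_s}+\bar\beta_sa_s\overline{\tilde b_s}\big).$$
Only $s\le(N+\nu)j+O(1)$ contribute. Choose a circle $|w|=R$ so large that $g$ varies by less than $\eta$ on it. Cauchy's estimates on this circle and (11) give
$$|b_s\tilde a_s|+|a_s\tilde b_s|=O\big(e^{j(N\eta+C_1)}\big),$$
with $C_1$ independent of $N$. Together with (12) and (13), this gives
$$\int_E|A|^{2j}\phi\bar\psi\,d\mu=O\big(e^{j(2N(\tau+\eta)+C_2)}\big),$$
with $C_2$ independent of $N$.

By $(*)$, $\rho=0$ where $2\log|A|>2N(\tau+\eta)+C_2$. Let $N\to\infty$, using (11) and $H\not\equiv0$, and then let $\eta\to0$. We find that $\rho=0$ on $\{g>\tau\}$. If $\tau=0$, this set is all of $\mathbb C\setminus K$. If $\tau>0$, it contains a neighborhood of a point of $E$ with $\log|w|=\tau$. Both alternatives are contradictions. ∎

To apply Lemma 5 we decompose $\rho=\epsilon-1$ as
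$$\rho=\sum_{l\bmod q}\rho^l,\qquad\rho^l(x_1+2\pi/q,x_2)=e^{2\pi il/q}\rho^l(x).$$
Only the term $l\equiv s-t$ contributes to (5). The residues $l$ with $\rho^l\ne0$ generate the group $p\mathbb Z/q\mathbb Z$.

## §4. Determination of the scattering matrix up to diagonal factors

The entries $S_{st}$ are now germs in $z$ again.

**Lemma 6.** *Let $\mathcal G$ be non-flat with least period $2\pi/p$, and let $\Sigma_0$ be a class of $\Sigma$ modulo $p$. Then $S_{st}\ne0$ for all $s,t\in\Sigma_0$, and $S_{st}S_{s't'}\ne S_{st'}S_{s't}$ for all distinct $s,s',t,t'\in\Sigma_0$.*

Proof: We first claim that, for $h=0$ or $1$, there is no partition $\Sigma_0=X\cup Y$ with $|X|,|Y|>h$ and $\operatorname{rank}S_{XY}\le h$.

Suppose there is one. The matrix $S(0)$ is block diagonal with respect to the classes modulo $q$. By Lemma 4, each such class in $\Sigma_0$ lies in $X$ or in $Y$, apart from at most $h$ exceptional elements in total. Since $|X|,|Y|>h$, classes of both types occur.

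Let $\Sigma_1$ be of type $X$ and $\Sigma_2$ of type $Y$. Then $S_{\Sigma_1\Sigma_2}$ has finite rank and vanishes at $z=0$, so its derivative at $0$ has finite rank. Also $S^0_{\Sigma_1\Sigma_2}=0$. By (5) and Lemma 5(i), $\rho^l=0$ for $l=\Sigma_1-\Sigma_2$. Thus subtracting any $l$ with $\rho^l\neq0$ carries classes of type $X$ to classes of type $X$. These $l$ generate $p\mathbb Z/q\mathbb Z$, so there are no classes of type $Y$. This contradiction proves the claim.

Now suppose $S_{XY}=0$ for some disjoint nonempty $X,Y\subset\Sigma_0$, and let $r\in\Sigma_0\setminus(X\cup Y)$. By (7), $S_{sr}S_{rt}=0$ for all $s\in X$, $t\in Y$. So $r$ can be added to $X$ or to $Y$, keeping $S_{XY}=0$. Adding the remaining elements one at a time produces a partition excluded by the claim. Hence all $S_{st}$ with $s,t\in\Sigma_0$ are nonzero.

Next suppose that $X,Y\subset\Sigma_0$ are disjoint, $|X|,|Y|\ge2$, and $S_{XY}$ has rank one. Fix $s\in X$, $t\in Y$ and put $M_{ij}=S_{st}S_{ij}-S_{it}S_{sj}$. For $s'\in X$, $t'\in Y$ and $r\in\Sigma_0\setminus(X\cup Y)$, formula (7) and Sylvester's determinant identity give
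$$0=M_{s't'}^{[r]}=\frac{M_{s't'}M_{rr}-M_{s'r}M_{rt'}}{S_{st}S_{rr}}=-\frac{M_{s'r}M_{rt'}}{S_{st}S_{rr}}.$$
So either all the $M_{s'r}$ vanish or all the $M_{rt'}$ vanish. Accordingly $r$ can be added to $Y$ or to $X$ without raising the rank. Again we reach a partition excluded by the claim. ∎

Now assume the hypotheses of Theorem 1. Let $S$ and $\tilde S$ be the scattering matrices of $\mathcal G_1$ and $\mathcal G_2$. Put $s_1=m+\alpha$ and $s_2=n+\alpha$, and let $\Sigma_0$ be their common class modulo $p$.

**Lemma 7.** *There are germs $d_s$, holomorphic and nonzero at $0$, such that*
$$\tilde S_{st}=d_sS_{st}d_t^*\qquad(s,t\in\Sigma_0).\tag{14}$$
*Moreover, $\mathcal G_2$ is non-flat and has least period $2\pi/p$.*

Proof: We have $\tilde S_{s_1s_2}=S_{s_1s_2}$, and this germ is nonzero by Lemma 6. Continuation around $s_1^2$ and $s_2^2$ shows, by (7), that the diagonal entries at $s_1$ and $s_2$ agree. Since $S_{ts}=S_{st}^*$, we get $\tilde S_{JJ}=S_{JJ}$ for $J=\{s_1,s_2\}$. Continuing this identity around $r^2$ gives
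$$\frac{\tilde S_{sr}\tilde S_{rt}}{\tilde S_{rr}}=\frac{S_{sr}S_{rt}}{S_{rr}}\qquad(s,t\in J,\ r\in\Sigma\setminus J).\tag{15}$$
For $r\in\Sigma_0$ put $d_r=\tilde S_{rs_1}/S_{rs_1}$. By (15), $d_r\ne0$, and (14) holds when $s\in J$, when $t\in J$, and when $s=t$. The germs $d_r$ and $d_r^*$ have the same order at $0$, and their product $\tilde S_{rr}/S_{rr}$ has order zero. So $d_r$ is holomorphic and nonzero at $0$.

Let $r,t\in\Sigma_0\setminus J$ be distinct. By Lemma 6, the vectors $v_r=(S_{s_1r},S_{s_2r})$ and $v_t=(S_{s_1t},S_{s_2t})$ are linearly independent. The corresponding vector for $\tilde S$ is $\tilde v_t=d_t^*v_t$, so $\det(v_t,\tilde v_t)=0$. Continuing this identity around $r^2$, we find that
$$v_t-\frac{S_{rt}}{S_{rr}}\,v_r\qquad\text{and}\qquad d_t^*v_t-\frac{\tilde S_{rt}}{d_rS_{rr}}\,v_r$$
are parallel. Hence $\tilde S_{rt}=d_rS_{rt}d_t^*$, which completes the proof of (14).

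By (14) and Lemma 4, $\tilde S(0)$ is not diagonal, so $\mathcal G_2$ is not flat. By (15), $\tilde S_{s_1r}=0$ exactly when $S_{s_1r}=0$. So the two least periods agree, by Lemma 6. ∎

## §5. Determination of the conductor and the dielectric

Dilating $x$ by $p$ turns $\Sigma_0$ into the full set of modes for the quasi-momentum $s_1/p$, and $2s_1/p\notin\mathbb Z$. So we may assume that $p=1$ and that (14) holds on all of $\Sigma$. We will show that (14) forces $\mathcal G_2$ to be a translate of $\mathcal G_1$. By (4), translating $\mathcal G_2$ only changes the factors $d_s$.

Let $K_i$, $g_i$ and $\|\cdot\|_i$ be the objects of §3 for $\mathcal G_i$. Translations in $x$ correspond to multiplications of $w$ by nonzero constants.

**Lemma 8.** *$K_2=\lambda K_1$ for some $\lambda\in\mathbb C\setminus\{0\}$.*

Proof: Let $\delta$ be the map $w^j\mapsto\delta_jw^j$, where $\delta_j=1/\overline{d_{\alpha+j}(0)}$. By (14), $\|\delta P\|_2=\|P\|_1$ for all polynomials $P$. Let $K_i'=\{rw:0\le r\le1,\ w\in K_i\}$ be the star-shaped hull of $K_i$.

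For $w_0\in\operatorname{int}K_2\setminus\{0\}$, the functional $P\mapsto(\delta P)(w_0)$ is bounded for $\|\cdot\|_1$. By Lemma 2, $\Phi(\lambda)=\sum\delta_j\lambda^{-j-1}$ extends holomorphically to the complement of $w_0^{-1}K_1'$. These extensions are all obtained by continuation along rays from $\infty$, so they agree on overlaps. Thus $\Phi$ is holomorphic outside the compact set
$$V=\{\lambda:\lambda K_2'\subset K_1'\}.$$
Integrating over a cycle around $V$, as close to $V$ as we please, we have
$$(\delta P)(w)=\frac1{2\pi i}\oint\Phi(\lambda)P(\lambda w)\,d\lambda.\tag{16}$$

Since $K_i$ is a finite union of closed Jordan domains, $g_i$ is the uniform limit of the Green functions of compact sets exhausting $\operatorname{int}K_i$, and also of closed neighborhoods shrinking to $K_i$. So (8) and the Bernstein–Walsh lemma [Ra, §5.5] give, locally uniformly,
$$g_i(w)=\lim_{N\to\infty}\frac1N\log\max\{|P(w)|:\deg P\le N,\ \|P\|_i\le1\}.$$
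With (16) this yields
$$g_2(w)\le\max_{\lambda\in V}g_1(\lambda w).\tag{17}$$
The same holds with the indices exchanged and $V$ replaced by $\tilde V=\{\lambda:\lambda K_1'\subset K_2'\}$.

Take $\lambda\in V$ and $\tilde\lambda\in\tilde V$ of maximal modulus. Letting $w\to\infty$ in the two inequalities gives $|\lambda\tilde\lambda|\ge1$. But $\lambda\tilde\lambda K_1'\subset\lambda K_2'\subset K_1'$, so $|\lambda\tilde\lambda|=1$. A rotation mapping a compact set into itself maps it onto itself, and hence $\lambda K_2'=K_1'$. After translating $\mathcal G_2$ we may assume that $K_1'=K_2'=K'$.

Now $V=\tilde V$ is a compact multiplicative semigroup in the closed unit disc. The set $K'$ is not a disc centered at $0$, since otherwise $K_1$ would contain the boundary circle and hence equal that disc. So $V$ meets the unit circle in a finite group $\Gamma$, of order $L$ say. We claim that
$$\log|\lambda|\le-c\,\operatorname{dist}(\lambda,\Gamma)\qquad(\lambda\in V)\tag{18}$$
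for some $c>0$. Multiplying by an element of $\Gamma$, we may assume that $\theta=|\arg\lambda|\le\pi/L$. The case $\theta=0$ is clear. Otherwise put $j=\lfloor\pi/(L\theta)\rfloor$, so that $\pi/(2L)\le j\theta\le\pi/L$. By compactness, elements of $V$ with such arguments have modulus at most some $r_0<1$. Hence $|\lambda|^j\le r_0$, so $\log|\lambda|\le-c\theta$, and (18) follows.

For large $|w|$, $\frac12\le|\lambda|\le1$ and $\gamma\in\Gamma$, we have
$$g_1(\lambda w)-g_1(\gamma w)=\log|\lambda|+O\big(|\lambda-\gamma|/|w|\big).$$
For $|\lambda|\le\frac12$ and large $|w|$ we have $g_1(\lambda w)<g_1(w)$. By (18), the maximum in (17) is therefore attained on $\Gamma$ when $|w|$ is large. Using the reverse inequality as well, we obtain
$$\max_{\gamma\in\Gamma}g_2(\gamma w)=\max_{\gamma\in\Gamma}g_1(\gamma w)\quad\text{for large }|w|.$$
Since $\Gamma$ is finite, $g_2(w)=g_1(\gamma w)$ for some fixed $\gamma$ on an open set of large $w$, and hence for all large $|w|$. After one more translation, $g_1=g_2$ near $\infty$.

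Then $g_1=g_2$ on the unbounded component $\Omega$ of $\mathbb C\setminus(K_1\cup K_2)$. At each point of $\partial\Omega$ one of these functions vanishes, so both do, and $\partial\Omega\subset K_1\cap K_2$. Thus $\Omega$ is open and closed in each connected set $\mathbb C\setminus K_i$, and $K_1=K_2$. ∎

**Proof of Theorem 1:** By Lemma 8, after translating $\mathcal G_2$ we have $D_1=D_2$, and so $\tilde S(0)=S(0)$. Write $d_s=c_s(1+\beta_sz+O(z^2))$. At $z=0$, (14) says that $|c_s|=1$, and that $c_s=c_t$ whenever $S_{st}(0)\ne0$. By Lemma 4, $c_s$ depends only on the class of $s$ modulo $q$.

Differentiate (14) at $z=0$ and use (5), with $\rho_i=\epsilon_i-1$. The terms involving $S^0$ cancel, because $c_s\bar c_t=1$ whenever $S^0_{st}\ne0$. We are left with
$$\int(\rho_2^l-c_s\bar c_t\,\rho_1^l)\,u_t\bar u_s\,dx=-4\pi(\beta_s+\bar\beta_t)S_{st}(0),\qquad l\equiv s-t\pmod q.$$
For $l\not\equiv0$ the right side vanishes and Lemma 5(i) applies. For $l\equiv0$ Lemma 5(ii) applies. Therefore
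$$\rho_2^l=(c_s/c_{s-l})\,\rho_1^l\quad\text{for all }s\text{ and }l.$$

The integers $l$ for which $c_s/c_{s-l}$ is independent of $s$ form a group. This group contains $q$ and every $l$ with $\rho_1^l\ne0$, so it is all of $\mathbb Z$, because $p=1$. Hence $c_s/c_{s-1}=e^{-ib}$ for some $b\in(2\pi/q)\mathbb Z$. Translation by $b$ in $x_1$ preserves $D_1$, and the equations $\rho_2^l=e^{-ilb}\rho_1^l$ say that $\epsilon_2(x_1,x_2)=\epsilon_1(x_1-b,x_2)$.

Returning to the original coordinates, we conclude that $\mathcal G_2$ is the translate of $\mathcal G_1$ by some vector $(b_1,b_2)$. The proof of Lemma 7 showed that $\tilde S_{s_1s_1}=S_{s_1s_1}$, so $b_2=0$ by (4). Finally, $\tilde S_{s_1s_2}=S_{s_1s_2}\ne0$ gives $e^{i(m-n)b_1}=1$. ∎
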